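\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Alternating sign multibump solutions by minimization]{Alternating sign multibump solutions in expanding tubes by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Dirichlet problem for $-\Delta u+\lambda u=f(u)$ in the tube of radius $1$ around a simple curve, closed or not, that has been dilated by a large factor. Ackermann, Clapp and Pacella showed that nondegenerate positive and negative solutions in the straight cylinder give rise to solutions in the tube with many bumps of alternating sign. We give a short proof of their theorems. We minimize the energy under finitely many constraints, and bound it from below by cutting the positive and negative parts of a function into single bumps. The proof needs no Lyapunov--Schmidt reduction, no decay rates and no expansion of the interaction energy.
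\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$ and let $\gamma\in C^{3}([0,1],\R^{N})$ be a regular curve. We suppose that either $\gamma$ is injective (the \emph{open-end case}), or $\gamma$ is injective on $[0,1)$ with $\gamma(0)=\gamma(1)$ and $\dot\gamma(0)=\dot\gamma(1)$ (the \emph{closed case}). Denote by $\Gamma_R$ the image of $R\gamma$, without its endpoints in the open-end case, and by $\Omega_R$ the interior of
\[
\{R\gamma(s)+v\mid s\in[0,1],\ |v|<1,\ v\cdot\dot\gamma(s)=0\}.
\]
We study, for large $R$, the problem
\begin{equation}\label{eq:problem}
-\Delta u+\lambda u=f(u),\qquad u\in H_0^1(\Omega_R).
\end{equation}

Let $B$ be the open unit ball of $\R^{N-1}$ and $\lambda_{1,1}$ its first Dirichlet eigenvalue. Points of the cylinder $\LL:=\R\times B$ are written $(\xi,\eta)$. The limit problem associated with \eqref{eq:problem} is
\begin{equation}\label{eq:limit}
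-\Delta u+\lambda u=f(u),\qquad u\in H_0^1(\LL).
\end{equation}
With $p_S:=(N+2)/(N-2)$ for $N\geq3$ and $p_S:=\infty$ for $N=2$, the hypotheses of Ackermann, Clapp and Pacella \cite{ACP} read as follows.
\begin{enumerate}
\item[(H1)] $\lambda>-\lambda_{1,1}$.
\item[(H2)] $f\in C^1(\R)\cap C^3(\R\smallsetminus\{0\})$.
\item[(H3)] $|f^{(k)}(s)|\leq C(|s|^{p_1-k}+|s|^{p_2-k})$ for $s\neq0$ and $0\leq k\leq3$, where $C>0$ and $1<p_1\leq p_2<p_S$.
\item[(H4)] $f(s)s>0$ for $s\neq0$.
\item[(H5)] There are solutions $U^+>0$ and $U^-<0$ of \eqref{eq:limit} such that the kernel of $-\Delta+\lambda-f'(U^\pm)$ in $H_0^1(\LL)$ is one-dimensional.
\end{enumerate}

We extend $U^\pm$ by zero and set, for $x\in\Gamma_R$,
\[
U^\pm_{x,R}:=U^\pm(A_x(\,\cdot-x)),
\]
where $A_x$ is an orthogonal map that takes the tangent line of $\Gamma_R$ at $x$ to $\R\times\{0\}$. The choice of $A_x$ does not matter, because $U^\pm$ is radial in $\eta$ \cite[Theorem~1.2]{BCN} and, once suitably translated, even in $\xi$ \cite[Theorem~6.2]{BN}. We make no other use of these symmetries. An \emph{$n$-chain} is a tuple $(R\gamma(s_1),\dots,R\gamma(s_n))\in(\Gamma_R)^n$ with $0\leq s_1<\dots<s_n<1$ or, in the closed case, a cyclic shift of such a tuple. Let $\sigma_i$ be the sign $+$ for odd $i$ and the sign $-$ for even $i$. We give a new proof of the two main results of \cite{ACP}.

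\begin{theorem}\label{thm:closed}
In the closed case, assume \emph{(H1)--(H5)} and let $n\geq2$ be even. Then for all sufficiently large $R$ there are an $n$-chain $(x_{R,1},\dots,x_{R,n})$ and a solution $u_R$ of \eqref{eq:problem} such that, as $R\to\infty$,
\begin{equation}\label{eq:main}
\Bigl\|u_R-\sum_{i=1}^nU^{\sigma_i}_{x_{R,i},R}\Bigr\|_{H^1(\R^N)}\to0
\qquad\text{and}\qquad|x_{R,i}-x_{R,j}|\to\infty\quad(i\neq j).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:open}
In the open-end case, assume \emph{(H1)--(H5)} and let $n\geq2$. Then for all sufficiently large $R$ there are an $n$-chain $(x_{R,1},\dots,x_{R,n})$ and a solution $u_R$ of \eqref{eq:problem} which satisfy \eqref{eq:main} and $\dist(x_{R,i},\partial\Gamma_R)\to\infty$ for every $i$.
\end{theorem}

Note that $f$ need not be odd and that $U^\pm$ need not be ground states. Positive multibump solutions in expanding tubes were found, also under a nondegeneracy assumption, by Dancer and Yan \cite{DY} and in \cite{ACP2}. For $f(u)=u^p$, Byeon and Tanaka \cite{BT} obtained positive ones without that assumption by a local variational method.

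The only earlier proof of Theorems~\ref{thm:closed} and~\ref{thm:open} that we know is the one in \cite{ACP}. It projects the bumps into $H^1_0(\Omega_R)$ and performs a Lyapunov--Schmidt reduction. Using the exact decay rate of $U^\pm$, it then shows that the repulsion between neighbors outweighs all other terms of the reduced energy. The ends of the tube require a second series of estimates.

We do not compute the repulsion at all. After straightening the tube, we cut the positive and negative parts of a function $u$ into pieces $u_i$, and compare $u_i$ with a translate $U_i$ of $U^{\sigma_i}$. The energy is essentially additive over the pieces. So, under finitely many constraints, the nondegeneracy of a \emph{single} bump gives
\[
J_R(u)\geq E_n+c\sum_i\|u_i-U_i\|^2-C/R,
\]
where $J_R$ is the energy and $E_n$ is the sum of the energies of the $U_i$. A test function shows that the constrained minimum is at most $E_n+o(1)$. Hence $u_i-U_i\to0$ for a minimizer. But $u_iu_{i+1}=0$, whereas $U^\pm$ vanishes nowhere in $\LL$. The bumps must therefore be far from each other and, for the same reason, far from the ends. It only remains to check that the Lagrange multipliers vanish. Both theorems are proved at once, and neither (H4) nor the bounds on $f''$ and $f'''$ enter the argument.

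Several ingredients are borrowed. Splitting the energy according to sign goes back to Nehari \cite{Ne}; see also \cite{CCN}. The constraint \eqref{eq:c2} below is of generalized Nehari type, as in \cite{Pa,SW,NV}. Cerami, Passaseo and Solimini \cite{CPS} constructed positive multibump solutions in $\R^N$ by combining local Nehari constraints with constraints that fix the centers of the bumps. Lemma~\ref{lem:one} is a variant of the coercivity estimates used in the stability theory of solitary waves \cite{We}. Fermi coordinates are a standard tool in tubes; see e.g.\ \cite{PPS}. What we add is the decomposition \eqref{eq:pieces} and its use in place of interaction estimates.

In section~\ref{sec:prel} we straighten the tube and study one bump. Section~\ref{sec:energy} contains the lower and the upper bound for the energy. In section~\ref{sec:proof} we minimize and deduce the theorems.

\section{Preliminaries}\label{sec:prel}

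The number $n$ is fixed throughout, and $c,C$ denote positive constants independent of $R$. Put $q:=p_2+1$, a subcritical exponent larger than $2$. Of (H2) and (H3) we only use that
\begin{equation}\label{eq:f}
f\in C^1(\R),\qquad f(0)=f'(0)=0,\qquad|f'(s)|\leq C(1+|s|^{q-2}).
\end{equation}
By (H1) and Poincar\'e's inequality in $B$, the formula $\|u\|^2:=\int_\LL(|\nabla u|^2+\lambda u^2)$ defines an equivalent norm on $H:=H_0^1(\LL)$. Set
\[
F(s):=\int_0^sf,\qquad\cE(u):=\tfrac12(|\nabla u|^2+\lambda u^2)-F(u),\qquad I(u):=\int_\LL\cE(u).
\]
Then $I\in C^2(H)$. We write $[u]^+:=\max\{u,0\}$, $[u]^-:=\min\{u,0\}$ and $\tau_su(\xi,\eta):=u(\xi-s,\eta)$.

\subsection{Geometric tools}

From now on $\gamma$ is parametrized by arc length on $[0,\ell]$, and is extended periodically in the closed case. Then $\dot\gamma$ is Lipschitz and, since the curve is simple,
\begin{equation}\label{eq:chord}
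|\gamma(s)-\gamma(s')|\geq c\dist(s,s'),
\end{equation}
the distance being taken modulo $\ell$ in the closed case. Choose a Lipschitz family of matrices $P(s)\in SO(N)$ with first column $\dot\gamma(s)$. In the closed case we take $P$ periodic, which is possible because $SO(N-1)$ is connected. Let $L:=R\ell$ and
\[
T:=(0,L)\times B\quad\text{(open-end case)},\qquad T:=(\R/L\Z)\times B\quad\text{(closed case)}.
\]
Define
\begin{align*}
\Phi_R(\xi,\eta)&:=R\gamma(\xi/R)+P(\xi/R)(0,\eta),\\
\Psi_{R,s}(\xi,\eta)&:=P(s/R)^{-1}\bigl(\Phi_R(s+\xi,\eta)-\Phi_R(s,0)\bigr).
\end{align*}
Then $\Psi_{R,s}(0)=0$ and, uniformly almost everywhere,
\begin{equation}\label{eq:DPhi}
\mathrm D\Phi_R=P(\xi/R)+O(1/R),\qquad\mathrm D\Psi_{R,s}=\mathrm{Id}+O\bigl((1+|\xi|)/R\bigr).
\end{equation}
Two points of $T$ with the same image under $\Phi_R$ are at bounded distance by \eqref{eq:chord}, so by \eqref{eq:DPhi} they coincide if $R$ is large. Thus $\Phi_R\colon T\to\Omega_R$ is bi-Lipschitz.

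Let $X:=H_0^1(T)$. By a change of variables, $u\circ\Phi_R^{-1}$ solves \eqref{eq:problem} if and only if $u\in X$ is a critical point of the $C^2$-functional
\[
J_R(u):=\int_T\Bigl(\tfrac12\bigl|(\mathrm D\Phi_R)^{-\top}\nabla u\bigr|^2+\tfrac\lambda2u^2-F(u)\Bigr)\det\mathrm D\Phi_R.
\]
By \eqref{eq:DPhi} the coefficients of this integrand differ from those of $\cE(u)$ by $O(1/R)$. The constant of the embedding $H^1(T)\subset L^q(T)$ stays bounded as $R\to\infty$. Hence, if $u,v\in X$ are bounded in $H^1(T)$ independently of $R$,
\begin{equation}\label{eq:flat}
\begin{aligned}
J_R(u)&=\int_T\cE(u)+O(1/R),\\
J_R'(u)v&=\int_T(\nabla u\cdot\nabla v+\lambda uv-f(u)v)+O(1/R).
\end{aligned}
\end{equation}
We regard elements of $X$ as functions on $\LL$, extended by zero in the open-end case and periodic in the closed case.

\subsection{The limit problem}

By standard elliptic regularity \cite[Chapter~9]{GT}, $U^\pm$ belongs to $C^2(\LL)\cap C^1(\overline\LL)\cap H^2(\LL)$, and $U^\pm$ and $\nabla U^\pm$ tend to $0$ uniformly as $|\xi|\to\infty$. The derivative $\partial_\xi U^\pm\in H\smallsetminus\{0\}$ solves the linearized equation, so it spans the kernel in (H5).

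\begin{lemma}\label{lem:hopf}
Let $M>0$. If $|s|$ is large enough, then $|\tau_sU^\mp|\leq\frac12|U^\pm|$ in $(-M,M)\times B$.
\end{lemma}

\begin{proof}
Since $f(U^\pm)/U^\pm$ is bounded, Hopf's boundary lemma \cite[Lemma~3.4]{GT} gives $|U^\pm|\geq c(1-|\eta|)$ in this set. On the other hand, $|U^\mp(\xi-s,\eta)|\leq(1-|\eta|)\sup_B|\nabla U^\mp(\xi-s,\cdot)|$, and the supremum tends to $0$ as $|s|\to\infty$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $U\in\{U^+,U^-\}$ and $Q:=I''(U)$. There are a subspace $Y\subset C_c^\infty(\LL)$ with a finite basis $\varphi_1,\dots,\varphi_m$ and a function $Z\in C_c^\infty(\LL)$ with the following properties.
\begin{enumerate}
\item[(a)] $Q$ is negative definite on $Y$, $\int Zy=0$ for all $y\in Y$, and $\int Z\,\partial_\xi U=1$.
\item[(b)] Set $\Lambda(u):=\bigl(\int(u-U)Z,\ I'(u)\varphi_1,\dots,I'(u)\varphi_m\bigr)$. For $u$ near $U$ in $H$,
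\[
c\|u-U\|^2\leq I(u)-I(U)+C|\Lambda(u)|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q(v,v)=\|v\|^2-\int f'(U)v^2$. The last integral is weakly sequentially continuous, because $f'(U)$ is bounded and tends to $0$ at infinity. So the maximal dimension $m$ of a subspace on which $Q$ is negative definite is finite. By density there is such a subspace $Y$ of dimension $m$ in $C_c^\infty(\LL)$. As $\partial_\xi U$ lies in the kernel of $Q$, the functions $\varphi_1,\dots,\varphi_m,\partial_\xi U$ are linearly independent. Hence there is a $Z$ as in (a).

Let $W$ be the $Q$-orthogonal complement of $Y$. Then $H=Y\oplus W$, and $Q\geq0$ on $W$ by the maximality of $m$. Put $Dv:=\Lambda'(U)v=\bigl(\int vZ,Q(v,\varphi_1),\dots,Q(v,\varphi_m)\bigr)$. We claim that
\begin{equation}\label{eq:coercive}
c\|v\|^2\leq Q(v,v)+C|Dv|^2\qquad\text{for all }v\in H.
\end{equation}
Otherwise there are $v_j$ with $\|v_j\|=1$ and $Q(v_j,v_j)+j|Dv_j|^2\leq1/j$. A weak limit point $v$ satisfies $Dv=0$ and $\int f'(U)v^2\geq1\geq\|v\|^2$. So $v\in W\smallsetminus\{0\}$ and $Q(v,v)=0$. By the Cauchy--Schwarz inequality $Q(v,\cdot)$ vanishes on $W$, and therefore on $H$. By (H5), $v$ is a multiple of $\partial_\xi U$. Now $\int vZ=0$ gives $v=0$, a contradiction.

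Statement (b) follows from \eqref{eq:coercive}, since $I(U+v)-I(U)=\frac12Q(v,v)+o(\|v\|^2)$ and $\Lambda(U+v)=Dv+o(\|v\|)$.
\end{proof}

We write $Q^\pm,Y^\pm,Z^\pm,\Lambda^\pm$ for the objects that belong to $U^\pm$. We fix $M\geq2$ such that $Z^\pm$ and all elements of $Y^\pm$ are supported in
\[
S:=(-M,M)\times B.
\]
Since $I'(u)\varphi=\int_S\bigl(u(-\Delta\varphi+\lambda\varphi)-f(u)\varphi\bigr)$ for $\varphi\in Y^\pm$, the vector $\Lambda^\pm(u)$ depends only on $u|_S$ and makes sense for every $u\in L^q(S)$.

\section{Estimates for the energy}\label{sec:energy}

\subsection{Decomposition into single bumps}

A \emph{configuration} is a point $t\in\R^n$ of the following kind. We extend it to a sequence $(t_i)_{i\in\Z}$ and define an index set $\cI$.
\begin{itemize}
\item Closed case: $t_1\leq\dots\leq t_n\leq t_1+L$. We set $t_{i+n}:=t_i+L$ and $\cI:=\{1,\dots,n\}$.
\item Open-end case: $0\leq t_1\leq\dots\leq t_n\leq L$. We set $t_i:=-\infty$ for $i<1$, $t_i:=\infty$ for $i>n$, and $\cI:=\{0,\dots,n+1\}$.
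\end{itemize}
Let $d(t)$ be the smallest of the gaps $t_{i+1}-t_i$, $1\leq i\leq n$, where in the open-end case $t_1$ and $L-t_n$ also count as gaps. If $t_i$ is finite we put $U_i:=\tau_{t_i}U^{\sigma_i}$ and $S_i:=S+(t_i,0)$. Otherwise we put $U_i:=0$.

Let $\theta(\xi):=\frac12(1+\sin\xi)$ for $|\xi|\leq\pi/2$, continued by $0$ on $[-\infty,-\pi/2]$ and by $1$ on $[\pi/2,\infty]$. Write $\theta_i(\xi):=\theta(\xi-t_i)$. The \emph{pieces} of $u\in X$ are
\begin{equation}\label{eq:pieces}
u_i:=(\theta_{i-1}-\theta_{i+1})\,[u]^{\sigma_i}\in H,\qquad i\in\Z.
\end{equation}
Thus $[u]^+$ is cut at the negative bumps and $[u]^-$ at the positive ones. Clearly
\[
u=\sum_{i\in\Z}u_i\qquad\text{and}\qquad u_iu_{i+1}=0.
\]
In the open-end case $u_i=0$ for $i\notin\cI$. In the closed case $u_{i+n}=\tau_Lu_i$, because $n$ is even. We measure the distance from the desired shape by
\[
e=e(t,u):=\Bigl(\sum_{i\in\cI}\|v_i\|^2\Bigr)^{1/2},\qquad v_i:=u_i-U_i.
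\]
This is a continuous function of $(t,u)$, and $\|v_i\|\leq e$ for all $i\in\Z$.

Suppose that $d(t)>2M$. Then the slabs $S_i$ are disjoint, and we may view $S_1,\dots,S_n$ as subsets of $T$. On each component of the complement of the slabs, one piece equals $[u]^+$, one equals $[u]^-$ and the others vanish. In $S_i$ only three pieces can be nonzero, namely
\begin{equation}\label{eq:slab}
u_i=[u]^{\sigma_i},\quad u_{i-1}=(1-\theta_i)w_i,\quad u_{i+1}=\theta_iw_i,\qquad\text{where }w_i:=[u]^{-\sigma_i}.
\end{equation}
As at most three pieces overlap at any point,
\begin{equation}\label{eq:overlap}
\|u\|_{H^1(T)}^2\leq C\sum_{i\in\cI}\|u_i\|^2.
\end{equation}

\begin{lemma}\label{lem:pieces}
As $e\to0$, uniformly in $R$, $t$ and $u$,
\begin{enumerate}
\item[(a)] $d(t)\to\infty$,
\item[(b)] $\|w_i\|_{L^q(S_i)}=O(e)$ and $\|w_i\|_{L^2(S_i)}=o(e)$ for $1\leq i\leq n$,
\item[(c)] $\sum_{i\in\cI}I(u_i)\leq\int_T\cE(u)+o(e^2)$.
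\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $u_iu_{i+1}=0$, we have
\[
\min\{|U_i|,|U_{i+1}|\}\leq|v_i|+|v_{i+1}|.
\]
If $t_i$ and $t_{i+1}$ are finite, the $L^2$-norm of the left-hand side is a positive continuous function of $t_{i+1}-t_i\in[0,\infty)$. It is at most $Ce$, so $t_{i+1}-t_i\to\infty$. In the open-end case $u_i$ vanishes outside $T$. Hence $\|U_i\|_{L^2(\LL\smallsetminus T)}\leq Ce$, which forces $t_1\to\infty$ and $L-t_n\to\infty$.

(b) By (a) we may use \eqref{eq:slab}, and Lemma~\ref{lem:hopf} gives $|U_{i-1}|+|U_{i+1}|\leq|U_i|$ in $S_i$. On the set $G:=\{x\in S_i\mid w_i(x)\neq0\}$ we have $u_i=0$, that is, $|U_i|=|v_i|$. Therefore
\[
|w_i|=|u_{i-1}+u_{i+1}|\leq|v_{i-1}|+|v_{i+1}|+|U_i|=|v_{i-1}|+|v_{i+1}|+|v_i|\qquad\text{on }G,
\]
and Sobolev's inequality yields the first estimate. Moreover, $\int_GU_i^2\leq Ce^2$. Since $S$ has finite measure and $U^\pm$ has no zeros in it, $|G|\to0$. Thus $\|w_i\|_{L^2(S_i)}\leq|G|^{1/2-1/q}\|w_i\|_{L^q(S_i)}=o(e)$.

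(c) We have $\cE(u)=\cE([u]^+)+\cE([u]^-)$ almost everywhere, so $\sum_{j\in\Z}\cE(u_j)=\cE(u)$ outside the slabs. From $\theta(1-\theta)=(\theta')^2\leq\frac14$ we get, for any function $w$,
\begin{multline*}
|\nabla(\theta w)|^2+|\nabla((1-\theta)w)|^2-|\nabla w|^2\\
=-2(\theta')^2|\nabla w|^2-2(1-2\theta)\theta'w\,\partial_\xi w+2(\theta')^2w^2\leq w^2.
\end{multline*}
Together with \eqref{eq:slab} and \eqref{eq:f} this shows that, in $S_i$,
\[
\sum_{j\in\Z}\cE(u_j)-\cE(u)=\cE(\theta_iw_i)+\cE((1-\theta_i)w_i)-\cE(w_i)\leq C(w_i^2+|w_i|^q).
\]
Now integrate over $T$, note that $\int_T\sum_{j\in\Z}\cE(u_j)=\sum_{j\in\cI}I(u_j)$, and use (b).
\end{proof}

\subsection{Lower and upper bounds}

We call a pair $(t,u)$ \emph{admissible} if $d(t)>2M$ and, for $i=1,\dots,n$,
\begin{align}
\int_{S_i}(u-U_i)\,\tau_{t_i}Z^{\sigma_i}&=0,\label{eq:c1}\\
J_R'(u)\,\tau_{t_i}y&=0\qquad\text{for all }y\in Y^{\sigma_i}.\label{eq:c2}
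\end{align}
Here $\tau_{t_i}y$ is supported in $S_i\subset T$ and is viewed as an element of $X$. Set
\[
E_n:=\sum_{i=1}^nI(U^{\sigma_i}).
\]

\begin{proposition}\label{prop:lower}
There is $\delta>0$ such that, for all large $R$, the inequality $e(t,u)\leq\delta$ implies $d(t)>2M$ and, if $(t,u)$ is admissible,
\[
J_R(u)\geq E_n+c\,e(t,u)^2-C/R.
\]
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:pieces}(a). Let $(t,u)$ be admissible with $e$ small. By \eqref{eq:overlap} the estimates \eqref{eq:flat} apply to $u$. For $1\leq i\leq n$ put $\Lambda_i:=\Lambda^{\sigma_i}\circ\tau_{-t_i}$. Then \eqref{eq:c1} and \eqref{eq:c2} give $|\Lambda_i(u)|\leq C/R$. In $S_i$ we have $u=u_i+w_i$ and $f(u)=f(u_i)+f(w_i)$. So, by Lemma~\ref{lem:pieces}(b),
\[
|\Lambda_i(u_i)|\leq|\Lambda_i(u)|+C\int_{S_i}(|w_i|+|w_i|^{q-1})\leq C/R+o(e).
\]
Lemma~\ref{lem:one}(b) now yields
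\[
c\|v_i\|^2\leq I(u_i)-I(U_i)+C/R^2+o(e^2).
\]
In the open-end case this also holds for $i=0$ and $i=n+1$, since then $U_i=0$ and $I(u_i)=\frac12\|u_i\|^2+o(\|u_i\|^2)$. Summing over $\cI$ and using Lemma~\ref{lem:pieces}(c) and \eqref{eq:flat}, we obtain
\[
c\,e^2\leq J_R(u)-E_n+C/R+o(e^2).
\]
The last term is uniform in $R$, so it is absorbed on the left if $\delta$ is small.
\end{proof}

\begin{proposition}\label{prop:upper}
For large $R$ there are admissible pairs $(t,u)$ such that $e(t,u)\to0$ and $J_R(u)\to E_n$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $t_i:=(i-\frac12)L/n$ for $1\leq i\leq n$. Choose $\zeta\in C_c^\infty(-1,1)$ with $\zeta\geq0$ and $\zeta=1$ near $0$. Then $V_R^\pm:=\zeta(2n\xi/L)U^\pm\to U^\pm$ in $H$, and $V_R^\pm=U^\pm$ in $S$ for large $R$. Recall that $Y^\pm$ is a finite dimensional subspace of $C_c^\infty(\LL)$ on which $Q^\pm$ is negative definite. So there is $r>0$ such that
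\[
\pm(U^\pm+y)>0\ \text{ in }\LL\quad\text{and}\quad I(U^\pm+y)<I(U^\pm)\qquad\text{if }y\in Y^\pm,\ 0<\|y\|\leq r.
\]
Let $K$ be the compact set of all $\mathbf y=(y_1,\dots,y_n)$ with $y_i\in Y^{\sigma_i}$ and $\|y_i\|\leq r$. For $\mathbf y\in K$ define $u^{\mathbf y}\in X$ by
\[
u^{\mathbf y}:=\sum_{i=1}^n\tau_{t_i}(V_R^{\sigma_i}+y_i)\qquad\text{in }(0,L)\times B.
\]
For large $R$ the $i$-th summand has sign $\sigma_i$ and is supported in $\{|\xi-t_i|<L/(2n)\}$. Hence it is the $i$-th piece of $u^{\mathbf y}$, and in the open-end case the remaining pieces vanish. By \eqref{eq:flat},
\[
J_R(u^{\mathbf y})\to\sum_{i=1}^nI(U^{\sigma_i}+y_i)\qquad\text{uniformly on }K.
\]
The limit attains its maximum $E_n$ only at $\mathbf y=0$. So any maximizer $\mathbf y_R$ of $J_R(u^{\mathbf y})$ on $K$ tends to $0$, and $u:=u^{\mathbf y_R}$ satisfies $e(t,u)\to0$ and $J_R(u)\to E_n$. For large $R$ the maximum is interior, which gives \eqref{eq:c2}. Condition \eqref{eq:c1} holds because $\int Z^\pm y=0$ for $y\in Y^\pm$.
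\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The constrained minimization}

Fix $\delta$ as in Proposition~\ref{prop:lower} and let $\cN_R$ be the set of admissible pairs with $e(t,u)\leq\delta$.

\begin{lemma}\label{lem:min}
For large $R$ the function $(t,u)\mapsto J_R(u)$ attains its minimum on $\cN_R$. The minimizers satisfy $e(t,u)\to0$ and $d(t)\to\infty$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:upper}, $\cN_R\neq\emptyset$. Fix $R$ and take a minimizing sequence $(t^k,u^k)$. In the closed case we may assume $t_1^k\in[0,L]$, since adding $L$ to all $t_i$ affects neither $e$ nor the constraints. By \eqref{eq:overlap} and Rellich's theorem, a subsequence satisfies $t^k\to t$ and $u^k\to u$, weakly in $X$ and strongly in $L^q(T)$. The pieces of $u^k$ are bounded in $H$ and converge in $L^2$ to those of $u$, so they converge weakly in $H$. Hence $e(t,u)\leq\delta$, and thus $d(t)>2M$. Conditions \eqref{eq:c1} and \eqref{eq:c2} pass to the limit, and $J_R$ is weakly lower semicontinuous. So $(t,u)$ is a minimizer.

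For any minimizer, Propositions~\ref{prop:lower} and~\ref{prop:upper} give $E_n+c\,e^2-C/R\leq E_n+o(1)$. Therefore $e\to0$, and $d(t)\to\infty$ by Lemma~\ref{lem:pieces}(a).
\end{proof}

\begin{proposition}\label{prop:critical}
If $R$ is large and $(t,u)$ is a minimizer, then $J_R'(u)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:min}, $(t,u)$ lies in the open subset $\{d>2M,\ e<\delta\}$ of $\R^n\times X$. There \eqref{eq:c1} and \eqref{eq:c2} are finitely many equations of class $C^1$, and the term $\int U_i\,\tau_{t_i}Z^{\sigma_i}$ is constant. The differentials of $J_R$ and of the constraints are linearly dependent at a constrained minimum. Hence there are $a_0,\dots,a_n\in\R$ and $y_i\in Y^{\sigma_i}$, not all zero, such that $(t,u)$ is a critical point of
\[
\mathcal L(t,u):=a_0J_R(u)+\sum_{i=1}^na_i\int_\LL u\,\tau_{t_i}Z^{\sigma_i}+\sum_{i=1}^nJ_R'(u)\,\tau_{t_i}y_i.
\]
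In $S_i$ we have $u-U_i=v_i+w_i$. So, by Lemma~\ref{lem:pieces}(b), $\tau_{-t_i}u\to U^{\sigma_i}$ in $L^q(S)$ as $R\to\infty$. By \eqref{eq:f} it follows that $f'(\tau_{-t_i}u)\to f'(U^{\sigma_i})$ in $L^1(S)$.

Differentiate $\mathcal L$ with respect to $u$ in the direction $\tau_{t_i}y_i$. By \eqref{eq:c2}, Lemma~\ref{lem:one}(a) and the disjointness of the slabs, only one term remains:
\[
0=J_R''(u)[\tau_{t_i}y_i,\tau_{t_i}y_i]=Q^{\sigma_i}(y_i,y_i)+o(1)\|y_i\|^2.
\]
Since $Q^{\sigma_i}$ is negative definite on $Y^{\sigma_i}$, all $y_i$ vanish if $R$ is large. Differentiation with respect to $t_i$ now gives
\[
0=-a_i\int_\LL u\,\tau_{t_i}\partial_\xi Z^{\sigma_i}=a_i\Bigl(\int_\LL Z^{\sigma_i}\partial_\xi U^{\sigma_i}+o(1)\Bigr)=a_i(1+o(1)).
\]
Thus $a_1=\dots=a_n=0$. Consequently $a_0\neq0$ and $J_R'(u)=0$.
\end{proof}

\subsection{The proof of Theorems~\ref{thm:closed} and~\ref{thm:open}}

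For large $R$ let $(t,u)$ be a minimizer and set
\[
u_R:=u\circ\Phi_R^{-1},\qquad x_{R,i}:=R\gamma(t_i/R).
\]
By Proposition~\ref{prop:critical}, $u_R$ solves \eqref{eq:problem}. The points $x_{R,i}$ form an $n$-chain. Since $d(t)\to\infty$, inequality \eqref{eq:chord} shows that their mutual distances tend to infinity, and so do their distances to $\partial\Gamma_R$ in the open-end case.

It remains to transfer the relation $e(t,u)\to0$ to $\R^N$. Given $\varepsilon>0$, choose $V^\pm\in C_c^\infty(\LL)$ with $\|V^\pm-U^\pm\|<\varepsilon$. For large $R$ the functions $V_i:=\tau_{t_i}V^{\sigma_i}$ define elements of $X$ with disjoint supports. As in \eqref{eq:overlap}, the bounded overlap of the supports gives
\[
\Bigl\|u_R-\sum_{i=1}^nV_i\circ\Phi_R^{-1}\Bigr\|_{H^1(\R^N)}\leq C\Bigl\|u-\sum_{i=1}^nV_i\Bigr\|_{H^1(T)}\leq C(e+\varepsilon).
\]
Take $A_{x_{R,i}}=P(t_i/R)^{-1}$. In the Euclidean coordinates $z=A_{x_{R,i}}(x-x_{R,i})$, the function $U^{\sigma_i}_{x_{R,i},R}$ becomes $U^{\sigma_i}$, and $V_i\circ\Phi_R^{-1}$ becomes $V^{\sigma_i}\circ\Psi_{R,t_i}^{-1}$, extended by zero. Here $\Psi_{R,t_i}$ is restricted to a fixed slab containing the supports of $V^\pm$. On this slab it tends to the identity in the Lipschitz norm, by \eqref{eq:DPhi}. Hence $V^{\sigma_i}\circ\Psi_{R,t_i}^{-1}\to V^{\sigma_i}$ in $H^1(\R^N)$, and
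\[
\limsup_{R\to\infty}\Bigl\|u_R-\sum_{i=1}^nU^{\sigma_i}_{x_{R,i},R}\Bigr\|_{H^1(\R^N)}\leq C\varepsilon.
\]
As $\varepsilon$ is arbitrary, \eqref{eq:main} follows and both theorems are proved.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ACP2} N. Ackermann, M. Clapp and F. Pacella, \emph{Self-focusing multibump standing waves in expanding waveguides}, Milan J. Math. \textbf{79} (2011), 221--232.

\bibitem{ACP} N. Ackermann, M. Clapp and F. Pacella, \emph{Alternating sign multibump solutions of nonlinear elliptic equations in expanding tubular domains}, Comm. Partial Differential Equations \textbf{38} (2013), 751--779; arXiv:1210.4229.

\bibitem{BCN} H. Berestycki, L. A. Caffarelli and L. Nirenberg, \emph{Inequalities for second-order elliptic equations with applications to unbounded domains. I}, Duke Math. J. \textbf{81} (1996), 467--494.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{Some qualitative properties of solutions of semilinear elliptic equations in cylindrical domains}, Analysis, et cetera, Academic Press, Boston, 1990, 115--164.

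\bibitem{BT} J. Byeon and K. Tanaka, \emph{Multi-bump positive solutions for a nonlinear elliptic problem in expanding tubular domains}, Calc. Var. Partial Differential Equations \textbf{50} (2014), 365--397.

\bibitem{CCN} A. Castro, J. Cossio and J. M. Neuberger, \emph{A sign-changing solution for a superlinear Dirichlet problem}, Rocky Mountain J. Math. \textbf{27} (1997), 1041--1053.

\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, \emph{Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. \textbf{66} (2013), 372--413.

\bibitem{DY} E. N. Dancer and S. Yan, \emph{Multibump solutions for an elliptic problem in expanding domains}, Comm. Partial Differential Equations \textbf{27} (2002), 23--55.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

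\bibitem{Ne} Z. Nehari, \emph{Characteristic values associated with a class of non-linear second-order differential equations}, Acta Math. \textbf{105} (1961), 141--175.

\bibitem{NV} B. Noris and G. Verzini, \emph{A remark on natural constraints in variational methods and an application to superlinear Schr\"odinger systems}, J. Differential Equations \textbf{254} (2013), 1529--1547; arXiv:1112.3159.

\bibitem{PPS} F. Pacard, F. Pacella and B. Sciunzi, \emph{Solutions of semilinear elliptic equations in tubes}, J. Geom. Anal. \textbf{24} (2014), 445--471; arXiv:1210.1705.

\bibitem{Pa} A. Pankov, \emph{Periodic nonlinear Schr\"odinger equation with application to photonic crystals}, Milan J. Math. \textbf{73} (2005), 259--287.

\bibitem{SW} A. Szulkin and T. Weth, \emph{Ground state solutions for some indefinite variational problems}, J. Funct. Anal. \textbf{257} (2009), 3802--3822.

\bibitem{We} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. \textbf{39} (1986), 51--67.

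\end{thebibliography}

\end{document}
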